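\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ca}{\mathcal C}
\newcommand{\mo}{\mathcal M}
\newcommand{\no}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\EV}{\mathcal{EV}}
\newcommand{\nic}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\bG}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\uno}{\mathbf 1}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Comod}{Comod}
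\DeclareMathOperator{\brp}{BrPic}
\DeclareMathOperator{\biga}{BiGal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Brauer-Picard group of the representation category of a bosonized Nichols algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=\nic(V)\#K$ be the bosonization of a finite-dimensional Nichols algebra over a semisimple Hopf algebra. We prove that $\brp(\Rep(H))$ is a reductive algebraic group, that the image of $\biga(H)$ has a parabolic subgroup as identity component, and that the whole group is the union of finitely many explicit double cosets of this image. For every finite-dimensional pointed Hopf algebra with abelian group of group-like elements we compute the root datum and the group of components. For the Taft algebra of dimension $n^2$ the result is $PGL_2(\ku)\times(\Zz/2)^{\omega(n)}$, for all $n\geq2$. We also remove the largeness assumption from a theorem of Davydov, Etingof and Nikshych on small quantum groups.

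\bigbreak
{\em Mathematics Subject Classification (2020): 18M15, 16T05, 20G15.}

{\em Keywords: Brauer-Picard group, biGalois object, Nichols algebra, Weyl groupoid.}
\end{abstract}

\section{Introduction}

Invertible exact bimodule categories over a finite tensor category $\ca$ form, up to equivalence, a group $\brp(\ca)$. It governs the graded extensions of $\ca$ \cite{ENO}, and it is isomorphic to the group of braided autoequivalences of the center of $\ca$ \cite{ENO,DN,SY}.

For a finite-dimensional Hopf algebra $H$, Femi\'c, Mej\'ia Casta\~no and Mombelli \cite{FMM} constructed a homomorphism
\begin{equation}\label{fmm}
\biga(H)\longrightarrow\brp(\Rep(H)),\qquad [L]\longmapsto[{}_L\mo],
\end{equation}
and described its kernel. For the Taft algebra $T_q$ they deduced that $\ku^\times\ltimes\ku^+$ is a subgroup of $\brp(\Rep(T_q))$. The whole group has been found for a few non-semisimple families. Bontea and Nikshych \cite{BN} treated the Hopf algebras $E(n)$. Davydov, Etingof and Nikshych \cite{DEN} treated the small quantum group $\mathfrak u_q(\g)$ and its Borel part. They assume that the order $\ell$ of $q$ is odd and satisfies some coprimality conditions, and moreover that $\ell$ is sufficiently large, or that $\g$ is classical and $\ell$ exceeds the dimension of the defining representation. For general $H$, Lentner and Priel \cite{LP} proposed a decomposition
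\begin{equation}\label{lp}
\brp(\Rep(H))=\bigcup_{r\in\Rc}\BV\cdot\EV\cdot r .
\end{equation}
Here $\EV$ is the image of \eqref{fmm}, $\BV$ is the subgroup induced by tensor autoequivalences of $\Rep(H)$, and $\Rc$ is a set of partial dualizations.

\medbreak
Our first goal is to describe $\brp(\Rep(H))$ for $H=\nic(V)\#K$, where $K$ is any semisimple Hopf algebra and $\nic(V)$ is any finite-dimensional Nichols algebra over $K$. This is done in Theorem \ref{main}. The group is reductive, and the identity components of $\BV$ and $\EV$ are opposite parabolic subgroups. Both \eqref{lp} and
$$\brp(\Rep(H))=\bigcup_{r\in\Rc}\EV\cdot r\cdot\EV$$
hold for an explicit finite set $\Rc$, whose elements are built from reflections of the Weyl groupoid and from the finite group $\brp(\Rep(K))$.

Our second goal is to compute the group when $H$ is any finite-dimensional pointed Hopf algebra with abelian group of group-like elements. Theorem \ref{abelian} reads off its root datum and its group of components from the infinitesimal braiding, with no condition on orders of roots of unity. In particular, if $q$ has order $n\geq2$ and $\omega(n)$ is the number of primes dividing $n$, then
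$$\brp(\Rep(T_q))\simeq PGL_2(\ku)\times(\Zz/2)^{\omega(n)} .$$
The cases $n=2$ and $n$ odd are covered by \cite{BN} and \cite{DEN}. We also prove that $\Aut^{\rm br}(\Rep\mathfrak u_q(\g))\simeq\Aut(\g)$ without the assumption that $\ell$ is large, and we exhibit a Hopf algebra of dimension $81$ with Brauer-Picard group $G_2\times\Zz/2$.

Two things are left open. For a non-abelian group, or a general $K$, we reduce the determination of the roots to the case of simple $V$, where there is at most one pair of roots, but we do not decide for which $V$ that pair occurs. Also, a pointed Hopf algebra over a non-abelian group is covered only if it is a cocycle deformation of some $\nic(V)\#K$.

\medbreak
The method is to regard $\brp(\Rep(H))$ as an algebraic group, as in \cite{DEN}, and to study the torus given by the grading of $\nic(V)$. We show that a braided equivalence that respects a positive grading is induced from degree zero. For this we recover the tensor structure of a restriction functor from two opposite Verma modules, an idea taken from Etingof and Kazhdan \cite{EK}. The reflection functors of Heckenberger and Schneider \cite{HS1} (see also \cite{BLS}) make any grading non-negative, so the normalizer of the torus and the centralizers of its subtori can be computed. What remains is the case of simple $V$, which we settle by studying the bimodule categories ${}_L\mo$ of \cite{FMM}.

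\medbreak
The paper is arranged as follows. Section 2 recalls the facts we need on doubles, bosonizations and reflections. Section 3 classifies the equivalences that respect a grading. Section 4 contains the structure theorem. Section 5 deals with abelian groups and with examples.

\section{Preliminaries and Notation}

The field $\ku$ is algebraically closed of characteristic zero. Hopf algebras and modules are finite-dimensional, and ${}_L\mo$ is the category of left modules over an algebra $L$. We follow \cite{EGNO} for tensor categories and \cite{Sp} for algebraic groups. The identity component of an algebraic group $\bG$ is $\bG^0$, and $\bG$ is called reductive if $\bG^0$ is.

\subsection{Twisted automorphisms of the double}\label{s:double}

Let $\Z(H)$ be the category of left Yetter-Drinfeld modules over a Hopf algebra $H$, with braiding $c(x\ot y)=x_{(-1)}y\ot x_{(0)}$. It is the center of $\Rep(H)$, and it is the category of modules over the double $D=D(H)$. The double contains $H$ and $H^\circ=H^{*\,\rm op}$ as Hopf subalgebras, the multiplication $H^\circ\ot H\to D$ is an isomorphism of coalgebras, and the $R$-matrix is the canonical element $R=\sum h^i\ot h_i\in H^\circ\ot H$. We identify $\brp(\Rep(H))$ with the group $\bG(H)$ of isomorphism classes of braided autoequivalences of $\Z(H)$; see \cite[Theorem B]{SY}.

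Tensor equivalences preserve Frobenius-Perron dimensions. Hence every braided equivalence $\Z(H)\to\Z(H')$ is isomorphic to one that does not change underlying vector spaces and linear maps. Such a functor is a pair $(f,J)$. It is the restriction along an algebra isomorphism $f:D'\to D$, and its tensor structure is the action of a normalized invertible $J\in D\ot D$, where
\begin{equation}\label{pair}
\begin{gathered}
J\,(f\ot f)\Delta(y)=\Delta(f(y))\,J,\qquad RJ=J_{21}(f\ot f)(R'),\\
(\Delta\ot\id)(J)(J\ot1)=(\id\ot\Delta)(J)(1\ot J).
\end{gathered}
\end{equation}
For $H=H'$ these pairs form an affine algebraic group $\tG(H)$. Those isomorphic to the identity functor are the \emph{inner} pairs $(\operatorname{Ad}a,\Delta(a)(a\ot a)^{-1})$ with $a\in D^\times$, $\varepsilon(a)=1$. They form a connected closed normal subgroup, so the quotient $\bG(H)$ is an affine algebraic group; compare \cite{Da,DEN}. We shall use three remarks.

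\begin{itemize}
\item[(G1)] $\bG(H)^0$ fixes the isomorphism class of each simple object, since its preimage in $\tG(H)$ is connected.
\item[(G2)] A Hopf automorphism of $H$ extends to a pair $(f,1)$, which is inner if and only if $f$ is conjugation by a group-like element of $D$. So the map $\Aut_{\rm Hopf}(H)\to\bG(H)$ has finite kernel.
\item[(G3)] If $K$ is semisimple, then $\bG(K)$ is finite \cite[Theorem 4.15]{ENO}.
\end{itemize}

Let $\widetilde{\BV}\subseteq\tG(H)$ be the closed subgroup defined by $f(H)=H$ and $J\in H\ot H$. Define $\widetilde{\EV}$ in the same way with $H^\circ$ in place of $H$. By \eqref{pair}, an element of $\widetilde\BV$ is determined by $f|_H$ and $J$. Thus the images $\BV$ and $\EV$ of these groups in $\bG(H)$ are the subgroups induced by the tensor autoequivalences of $\Rep(H)$ and of $\Rep(H^\circ)=\Comod(H)$. In terms of bimodule categories, $\BV$ consists of the regular bimodule category twisted by an autoequivalence, and $\EV$ is the image of \eqref{fmm}. The biGalois object attached to an element of $\widetilde\EV$ is $H$ with its product twisted on one side by the corresponding $2$-cocycle. See \cite[Section 4]{FMM} and \cite[Sections 3.3, 3.4]{LP}.

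Since $(D,R_{21}^{-1})$ is the double of $H^\circ$, we have $\bG(H^\circ)=\bG(H)$, with $\BV$ and $\EV$ interchanged.

\subsection{Bosonizations}

Let $K$ be any Hopf algebra and let $V\in\Z(K)$ have a finite-dimensional Nichols algebra $\nic(V)$; see \cite{AS,HS2}. Put $H=\nic(V)\#K$. The inclusion and the projection of $K$ give a tensor functor $\Res:\Z(H)\to\Z(K)$. It is the restriction to the Hopf subalgebra $D_K=K^\circ K\simeq D(K)$ of $D$.

By \cite{Be}, $\Z(H)$ is the category of Yetter-Drinfeld modules over $\nic(V)$ inside $\Z(K)$, and $\Res$ is the forgetful functor. Braided equivalences preserve Nichols algebras. So a braided equivalence $\varphi:\Z(K)\to\Z(K')$ and an isomorphism $\iota:\varphi(V)\to V'$ induce a braided equivalence
$$E(\varphi,\iota):\Z(\nic(V)\#K)\to\Z(\nic(V')\#K'),\qquad \Res\circ E(\varphi,\iota)=\varphi\circ\Res .$$
For $\varphi=\id$ we get the action of $\Aut(V)$ by Hopf automorphisms.

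A \emph{positive grading} of $V$ is a decomposition $V=\bigoplus_{n>0}V(n)$ in $\Z(K)$. It makes $D$ a graded Hopf algebra, with $H$ in degrees $\geq0$, $H^\circ$ in degrees $\leq0$, and $R$ of degree $0$. It therefore defines a cocharacter $\mu:\Gm\to\Aut(V)\subseteq\tG(H)$. The Hopf subalgebras $D^+=K^\circ H$ and $D^-=H^\circ K$ lie in degrees $\geq0$ and $\leq0$, and both have $D_K$ as component of degree $0$.

\subsection{Reflections}\label{s:refl}

Suppose that $K$ is semisimple, and write $V=V_1\oplus\dots\oplus V_\theta$ with $V_i$ simple and $\theta\geq1$. Let $\Pi_0=\{\alpha_1,\dots,\alpha_\theta\}$ be the standard basis of $\Zz^\theta$ and set $\deg V_i=\alpha_i$. The torus $T=\Hom(\Zz^\theta,\ku^\times)$ is a maximal torus of $\Aut(V)$, which is a product of general linear groups. We denote by $\bT$ the image of $T$ in $\bG(H)$. The following results are from \cite{AHS}, \cite[Sections 7, 8]{HS1} and \cite[Chapters 13, 14]{HS2}.

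\begin{itemize}
\item[(R1)] Put $H_i=\nic(V_i)\#K$. For $j\neq i$, $W_j=\ad\nic(V_i)(V_j)$ is a simple object of $\Z(H_i)$. Moreover $H\simeq\nic(W)\#H_i$, where $W=\bigoplus_{j\neq i}W_j$.

\item[(R2)] Let $m_{ij}$ be maximal with $(\ad V_i)^{m_{ij}}(V_j)\neq0$. The $i$-th reflection $V'$ of $V$ is the sum of the simple objects $V_i^*$ and $(\ad V_i)^{m_{ij}}(V_j)$, $j\neq i$. Their degrees are $-\alpha_i$ and $\alpha_j+m_{ij}\alpha_i$. There is a braided equivalence $\Omega:\Z(H_i)\to\Z(\nic(V_i^*)\#K)$ that does not change the underlying objects of $\Z(K)$, and $\nic(\Omega W)\#\nic(V_i^*)\simeq\nic(V')$. These constructions respect the $\Zz^\theta$-gradings.

\item[(R3)] Reflections can be iterated. The degrees of the simple summands of an iterated reflection form a basis of $\Zz^\theta$, called a \emph{base}. The union $\Delta$ of all bases is finite. Each element of $\Delta$ is a non-negative or a non-positive combination of any given base. Reflecting a base at its element $\beta$ replaces $\beta$ by $-\beta$ and keeps all other positive elements of $\Delta$ positive.
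\end{itemize}

By (R1) and (R2), $E(\Omega,\id)$ is a braided equivalence $\Z(H)\to\Z(\nic(V')\#K)$. For each base $\Pi$ we fix a chain of reflections leading to it, the empty chain for $\Pi_0$. This gives an object $V^\Pi=\bigoplus_{\beta\in\Pi}V^\Pi_\beta$, the Hopf algebra $H^\Pi=\nic(V^\Pi)\#K$, and a braided equivalence
$$r_\Pi:\Z(H)\to\Z(H^\Pi).$$
It is a pair $(f,J)$ in which $f$ is $\Zz^\theta$-graded and is the identity on $D_K$, and $J$ has degree $0$. In particular $r_\Pi$ commutes with $T$.

We view cocharacters of $T$ as linear forms on $\Zz^\theta$. By (R3), reflecting a base at an element where $\mu<0$ lowers the number of positive roots where $\mu<0$. Hence
\begin{equation}\label{dominant}
\text{every cocharacter of $T$ is non-negative on some base.}
\end{equation}

\section{Equivalences that respect a grading}

In this section $K$ and $K'$ need not be semisimple. Let $H=\nic(V)\#K$ and $H'=\nic(V')\#K'$, where $V$ and $V'$ have positive gradings, with cocharacters $\mu$ and $\mu'$.

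\begin{prop}\label{key}
Let $F:\Z(H)\to\Z(H')$ be a braided equivalence such that $F\circ\mu(t)\simeq\mu'(t)\circ F$ as tensor functors for all $t\in\ku^\times$. Then $F\simeq E(\varphi,\iota)$ for a braided equivalence $\varphi:\Z(K)\to\Z(K')$ and a graded isomorphism $\iota:\varphi(V)\to V'$.
\end{prop}

\begin{proof}
\emph{Step 1: $F$ lifts to graded modules.} Write $F=(f,J)$, and let $\mu_t,\mu'_t$ be the grading automorphisms of $D,D'$. Let $S\subseteq D^\times\rtimes\Gm$ be the closed subgroup of all $(a,t)$ such that
$$a\,\mu_t(f(y))\,a^{-1}=f(\mu'_t(y))\quad(y\in D'),\qquad \Delta(a)\,(\mu_t\ot\mu_t)(J)=J\,(a\ot a).$$
The hypothesis says that $S\to\Gm$ is onto. Its kernel consists of central group-like elements, so it is finite. Hence $S^0\simeq\Gm$. After multiplying both gradings by a positive integer, we may assume that there is a homomorphism $t\mapsto(a(t),t)$ from $\Gm$ to $S$.

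If $X$ is a graded $D$-module, the operators $a(t)\,t^{\deg}$ define a grading of $F(X)$ as a $D'$-module. This procedure is reversible, commutes with shifts, and makes the tensor structure of $F$ homogeneous. So $F$ lifts to a braided equivalence between the categories of graded modules.

Fix a real number $t>0$ and put $p(X)=\sum_n t^n\dim X(n)$. There are finitely many simple graded modules up to shift, so $p(FX)/p(X)$ lies between two positive constants for $X\neq0$. This ratio is multiplicative on tensor products, so it equals $1$. Thus $X$ and $F(X)$ have the same Hilbert series.

\medbreak
\emph{Step 2: the functor $\varphi$.} Let $\Z_{\leq0}$ and $\Z_{<0}$ be the categories of graded $D$-modules that lie in the indicated degrees. The functor $\Z_{\leq0}\to\Z(K)$, $X\mapsto X(0)$, is exact and braided monoidal. Its left adjoint is $Y\mapsto M(Y)=D\ot_{D^+}Y$, where $Y$ is placed in degree $0$, and $M(Y)(0)=Y$. So this functor identifies $\Z(K)$ with the Serre quotient $\Z_{\leq0}/\Z_{<0}$.

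By Step 1, $F$ induces a braided equivalence $\varphi:\Z(K)\to\Z(K')$ of these quotients. Replacing $F$ by $F\circ E(\varphi,\id)^{-1}$, we may assume that $K=K'$ and that there is a monoidal natural isomorphism of $D_K$-modules
$$e:X(0)\to F(X)(0),\qquad X\in\Z_{\leq0}.$$
By the adjunction, $e$ extends to an isomorphism $M'(Y)\simeq F(M(Y))$, where $M'$ is the analogue of $M$ for $D'$.

Let $M^-=D\ot_{D^-}\ku$, with generator $v=1\ot1$. It represents the functor on $\Z_{\geq0}$ that sends $X$ to the space $\Hom(\uno,X)$ computed in $\Z_{\geq0}/\Z_{>0}$. Hence $F(M^-)$ is isomorphic to the corresponding module for $D'$. Let $v'\in F(M^-)(0)$ be the generator with $F(\epsilon)v'=1$, where $\epsilon:M^-\to\ku$ sends $v$ to $1$.

\medbreak
\emph{Step 3: $\Res\circ F\simeq\Res$ as tensor functors.} The map
\begin{equation}\label{verma}
D\ot_{D_K}Y\to M(Y)\ot M^-,\qquad 1\ot y\mapsto y\ot v,
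\end{equation}
is bijective. Indeed, $v$ is $H^\circ$-invariant, so the image contains $H^\circ Y\ot v=M(Y)\ot v$. It then contains every $m\ot dv=d_{(2)}\cdot(\mathcal S^{-1}(d_{(1)})m\ot v)$, and the two dimensions agree. So evaluation on $Y\ot v$ is a bijection
$$\Hom_D(M(Y)\ot M^-,X)\simeq\Hom_{D_K}(Y,\Res X)$$
for all $X\in\Z(H)$. The same holds for $F(M(Y))\ot F(M^-)$ and $e(Y)\ot v'$. We omit the tensor structure of $F$ from the notation. By the Yoneda lemma there is a natural isomorphism $\eta_X:\Res X\to\Res F(X)$ such that
\begin{equation}\label{eta}
\eta_X\big(\alpha(y\ot v)\big)=F(\alpha)\big(e(y)\ot v'\big)\qquad\text{for all }\alpha:M(Y)\ot M^-\to X.
\end{equation}

Let $\nu:M(Y_1\ot Y_2)\to M(Y_1)\ot M(Y_2)$ be the morphism that is the identity in degree $0$, and let $\delta:M^-\to M^-\ot M^-$ send $v$ to $v\ot v$. Put
$$\gamma=(\id\ot c^{-1}_{M^-,M(Y_2)}\ot\id)(\nu\ot\delta).$$
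Since $v$ is $H$-coinvariant, $c(v\ot m)=m\ot v$ for all $m$. Hence
$$\gamma(y_1\ot y_2\ot v)=y_1\ot v\ot y_2\ot v .$$
Now $e$ is monoidal and natural, $F$ is braided, and $v'$ is $H'$-coinvariant. Also $F(\delta)v'=v'\ot v'$, as one sees by applying $F(\epsilon)\ot F(\epsilon)$ to the one-dimensional component of degree $0$. So the same computation gives
$$F(\gamma)\big(e(y_1\ot y_2)\ot v'\big)=e(y_1)\ot v'\ot e(y_2)\ot v'.$$
Take $Y_i=\Res X_i$ and let $\alpha_i:M(Y_i)\ot M^-\to X_i$ correspond to the identity. Then \eqref{eta}, applied to $\alpha=(\alpha_1\ot\alpha_2)\gamma$, gives $\eta_{X_1\ot X_2}=\eta_{X_1}\ot\eta_{X_2}$.

\medbreak
\emph{Step 4.} By Step 3, $F$ is isomorphic to a pair $(f,1)$, where $f:D'\to D$ is a Hopf algebra isomorphism that is the identity on $D_K$, and $(f\ot f)(R')=R$. The last equation shows that $f(H')=H$ and that $f|_{H'^\circ}$ is the inverse transpose of $f|_{H'}$. As $f$ is the identity on $K$ and on $K^\circ$, the map $f|_{H'}$ commutes with the inclusions and the projections of $K$. So it restricts to an isomorphism $\nic(V')\to\nic(V)$ of Hopf algebras in $\Z(K)$. Its inverse gives an isomorphism $\iota:V\to V'$ on primitive elements, and $F\simeq E(\id,\iota)$.

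Finally, the cocharacters $\iota\mu\iota^{-1}$ and $\mu'$ of $\Aut(V')$ have the same image in $\bG(H')$. They are equal by (G2), so $\iota$ is graded.
\end{proof}

Let $\Aut_{\gr}(V)$ be the group of graded automorphisms of $V$. Let $\bG(K)_V$ be the stabilizer in $\bG(K)$ of the isomorphism class of the graded object $V$.

\begin{cor}\label{centralizer}
Let $C$ be the centralizer of $\mu$ in $\bG(H)$. There is an exact sequence of algebraic groups
$$\Aut_{\gr}(V)\to C\to\bG(K)_V\to1,$$
in which the first map has finite kernel and the second sends $E(\varphi,\iota)$ to $\varphi$.
\end{cor}

\begin{proof}
Let $\widetilde C\subseteq\tG(H)$ be the closed subgroup of pairs $(f,J)$ such that $f$ is graded, $f(D_K)=D_K$, and $\varphi=(f|_{D_K},J)$ lies in $\tG(K)$. By Step 4 above, applied after composing with $E(\varphi,\id)^{-1}$, its elements are the functors $E(\varphi,\iota)$ with $\iota$ graded. So restriction to $D_K$ is a surjective morphism $\widetilde C\to\bG(K)_V$. By Proposition \ref{key}, $\widetilde C$ also maps onto $C$.

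Suppose that $(f,J)\in\widetilde C$ is inner. The elements $a\in D^\times$ that implement it form a finite set, which is stable under the grading action of $\Gm$. So they have degree $0$, and they trivialize the functor $\varphi$ induced on $\Z_{\leq0}/\Z_{<0}$. Hence the restriction map descends to $C$.

If $\varphi$ is the inner pair of $a\in D_K^\times$, we compose $(f,J)$ with the inverse of the inner pair of the same $a$ in $\widetilde C$. The result lies in $\Aut_{\gr}(V)$, which proves exactness. The first map has finite kernel by (G2).
\end{proof}

\section{Bi-Galois objects and the structure of the Brauer-Picard group}

In this section $K$ is semisimple, $H=\nic(V)\#K$, and $\bG=\bG(H)$. We grade $H$ by $\deg V=1$ and denote the corresponding cocharacter by $\lambda$. Then $(\rad H)^n=H_{\geq n}$. After reversing degrees, $H^\circ$ is again the bosonization of a Nichols algebra over a semisimple Hopf algebra, with the same $\theta$.

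By Corollary \ref{centralizer} and (G3),
\begin{equation}\label{levi}
\text{the centralizer of $\lambda$ in $\bG^0$ is the image of $\Aut(V)$.}
\end{equation}
In particular $\bT$ is a maximal torus of $\bG$.

\subsection{Two opposite subgroups}

The cocharacter $\lambda$ grades $\Lie\tG(H)$ and $\Lie\bG$. We choose the sign so that these gradings are induced by that of $D$. Let $P^+$, $P^-$, $U^+$, $U^-$ be the connected subgroups of $\bG$ whose Lie algebras are the parts of degree $\geq0$, $\leq0$, $>0$, $<0$. The groups $U^\pm$ are unipotent, and $P^+\cap U^-=1$.

\begin{lma}\label{opposite}
We have $\BV^0=P^+$ and $\EV^0=P^-$. There is a graded embedding of $\Lie U^-$ into $\Ext^2_H(\ku,\ku)$.
\end{lma}

\begin{proof}
Linearizing \eqref{pair}, we see that an element of $\Lie\tG(H)$ is a pair $(d,j)$, where $d$ is a derivation of $D$, $j\in D\ot D$ is a normalized $2$-cocycle of the coalgebra $D$ with trivial coefficients, and
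\begin{equation}\label{lin}
(d\ot\id+\id\ot d)(R)=Rj-j_{21}R .
\end{equation}
Adding inner pairs changes $j$ by an arbitrary coboundary. As a coalgebra $D=H^\circ\ot H$, and finite-dimensional Hopf algebras have no non-zero primitive elements. By the K\"unneth formula, $j$ is cohomologous to the sum of a cocycle in $H^\circ\ot H^\circ$ and a cocycle in $H\ot H$.

Let $(d,j)$ be homogeneous of positive degree. Since $H^\circ$ lies in degrees $\leq0$, we may assume that $j\in H\ot H$. Then \eqref{lin} gives $(\id\ot d)(R)\in D\ot H$, that is, $d(H)\subseteq H$. Group schemes in characteristic zero are smooth, so $(d,j)\in\Lie\widetilde\BV$. Together with \eqref{levi}, this shows that $P^+\subseteq\BV$.

Now let $(d,j)\in\Lie\tG(H)$ have negative degree, with $j\in H\ot H$. Then $j=0$, and $d(H)\subseteq H$ as before. A derivation of $H$ preserves the powers of the radical, so it cannot lower degrees. Hence $d|_H=0$, and $d=0$ by \eqref{lin}.

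This proves that $\BV^0=P^+$, and $\EV^0=P^-$ follows by symmetry. It also proves that $(d,j)\mapsto[j]$ is injective on $\Lie U^-$. For negative degree the class $[j]$ lies in the second cohomology of the coalgebra $H^\circ$, which is $\Ext^2_H(\ku,\ku)$.
\end{proof}

\subsection{The case of a simple Yetter-Drinfeld module}

Put $\ca=\Rep(H)$ and $\ca_0=\Rep(K)$. We regard $\ca_0$ as the subcategory of semisimple objects of $\ca$. Let $L$ be an $H$-biGalois object and $\mo={}_L\mo$. This is an invertible $\ca$-bimodule category \cite[Lemma 4.1]{FMM}. So it is exact and indecomposable as a left module category, and the right action gives an equivalence $\ca^{\rm rev}\simeq\End_\ca(\mo)$.

Let $\mo_0\subseteq\mo$ be the subcategory of semisimple objects. The radical of a finite-dimensional comodule algebra over a semisimple Hopf algebra is a subcomodule \cite{Li}. So both actions of $\ca_0$ preserve $\mo_0$. By rigidity, they also commute with taking radicals of objects of $\mo$.

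\begin{lma}\label{sspart}
The $\ca_0$-bimodule category $\mo_0$ is invertible.
\end{lma}

\begin{proof}
If $S,S'$ are simple objects of an indecomposable exact $\ca$-module category, then $S'$ is a subquotient of $X\ot S$ for some $X\in\ca$ \cite[Section 7.6]{EGNO}. One can take $X$ simple, hence in $\ca_0$. In particular $\mo_0$ is an indecomposable left $\ca_0$-module category. So $\End_{\ca_0}(\mo_0)$ is a fusion category of the same Frobenius-Perron dimension as $\ca_0$. It is enough to prove that the tensor functor $\Psi:\ca_0^{\rm rev}\to\End_{\ca_0}(\mo_0)$ given by the right action is fully faithful.

Let $\Oc\in\ca_0$ be the image of the unit under the right adjoint of $\Psi$. We must show that $\Oc\simeq\uno$. The object $\Oc$ is an algebra, $\Hom(\uno,\Oc)=\ku$, and the counit $\Psi(\Oc)\to\id$ is an algebra map. Being an internal End in a semisimple module category, $\Oc$ is separable, because the characteristic is zero \cite[Sections 2.5, 2.6]{DSS}.

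Let $\no$ be the left $\ca$-module category of right $\Oc$-modules in $\mo$. By separability each $Y\in\no$ is a summand of the free module $Y\ot\Oc$, so $\no$ is exact. The $\ca$-module endomorphisms of the free module functor $\mo\to\no$ form the space $\Hom_\ca(\uno,\Oc)=\ku$. Hence $\no$ is indecomposable.

The counit makes each $S\in\mo_0$ into an $\Oc$-module $S^\flat$, and $X\ot S^\flat=(X\ot S)^\flat$ for $X\in\ca_0$. By the first paragraph, every simple object of $\no$ has the form $S^\flat$. Let $S\in\mo_0$ be simple. The free module $S\ot\Oc$ is semisimple in $\mo$, hence in $\no$ by separability. Since $\Hom_\no(S\ot\Oc,S'^\flat)=\Hom_\mo(S,S')$, it is isomorphic to $S^\flat$. Thus $\dim\Oc=1$.
\end{proof}

\begin{prop}\label{rankone}
If $V$ is simple, then $\bG^0$ is reductive. Hence it is isomorphic to $\Gm$, $SL_2(\ku)$ or $PGL_2(\ku)$.
\end{prop}

\begin{proof}
By \eqref{levi}, the one-dimensional torus $\bT$ is its own centralizer in $\bG^0$. Let $U$ be the unipotent radical of $\bG^0$. Then $\Lie U$ has no component of degree $0$. By the symmetry between $H$ and $H^\circ$, it is enough to show that $U\cap U^-=1$.

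Suppose that $1\neq u\in U\cap U^-$. By Lemma \ref{opposite}, $u$ lifts to the analogous unipotent subgroup of $\widetilde\EV$, where $J-1$ has only components of negative degree. So $u$ is the class of $\mo={}_L\mo$, where $L$ is $H$ twisted by a cocycle that is trivial on $K\ot K$. In particular $K$ is a subalgebra of $L$.

\begin{claim}\label{c:ss}
The category $\mo$ is semisimple.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the $H$-module $B=(H/H_{\geq2})\ot_K\ku=\ku\oplus V$. For $X\in\ca_0$ we have $B\ot X\simeq(H/H_{\geq2})\ot_KX$. For $S\in\mo_0$ put
$$\rho_1(S)=\rad(B\ot S)\subseteq V\ot S.$$
The formula $\Delta(v)=v\ot1+v_{(-1)}\ot v_{(0)}$ shows that, for $X\in\ca_0$, the map
$$B\ot X\to X\ot B,\qquad 1\ot x\mapsto x\ot1,\quad v\ot x\mapsto v_{(-1)}x\ot v_{(0)},$$
is an isomorphism of $H$-modules. It extends the half-braiding of $V$. Since both actions of $\ca_0$ commute with radicals, $\rho_1$ is a bimodule subfunctor of $V\ot-$. By Lemma \ref{sspart} and \cite[Section 5.1]{ENO}, the functor $Y\mapsto Y\ot-$ is an equivalence from $\Z(K)$ to the category of bimodule endofunctors of $\mo_0$. As $V$ is simple, either $\rho_1=V\ot-$ or $\rho_1=0$.

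Fix a simple $S\in\mo$. The Galois map shows that $H\ot S$ is a free $L$-module of rank $\dim S$.

Assume that $\rho_1=V\ot-$. The module $H_{\geq n}/H_{\geq n+2}$ is a quotient of $B\ot H(n)$, and $V\ot H(n)$ maps onto $H(n+1)$. Hence
$$H_{\geq n+1}\ot S\subseteq\rad(H\ot S)+H_{\geq n+2}\ot S\qquad(n\geq0).$$
By descending induction, $H_{\geq1}\ot S\subseteq\rad(H\ot S)$. So $\dim L/\rad L\leq\dim K$, and the semisimple subalgebra $K$ maps isomorphically onto $L/\rad L$. Then $L$ has a character. It is therefore $H$ with one coaction twisted by a Hopf automorphism, and $u\in\BV$. Being unipotent, $u$ lies in $\BV^0=P^+$. This contradicts $P^+\cap U^-=1$.

So $\rho_1=0$. The objects $X\in\ca$ with $X\ot\mo_0\subseteq\mo_0$ are closed under sums, tensor products and subquotients, and they include $B\ot K\simeq H/H_{\geq2}$. The matrix coefficients of this module generate the algebra $H^*$, so these objects exhaust $\ca$. Thus the free module $H\ot S$ is semisimple.
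\end{proof}

By Claim \ref{c:ss} and Lemma \ref{sspart}, the category of endofunctors of $\mo$ as a right $\ca_0$-module category is $\ca_0$. So the left action of $\ca$ factors through a tensor functor $\rho:\ca\to\ca_0$, compatibly with the right action of $\ca_0$, and $\rho$ is the identity on $\ca_0$. Let $\rho_0:\ca\to\ca_0$ be the restriction to $K\subseteq H$.

\begin{claim}\label{c:rho}
There is a tensor autoequivalence $b$ of $\ca$ with $\rho\simeq\rho_0\circ b$.
\end{claim}

\begin{proof}[Proof of the claim]
Composing $\rho$ with the forgetful functor gives a fiber functor on $\ca$. So $\ca\simeq\Rep(H')$ for a Hopf algebra $H'=B'\#K$, in such a way that $\rho$ becomes restriction to $K$. It is enough to prove that $B'\simeq\nic(V)$ as Hopf algebras in $\Z(K)$.

The new fiber functor agrees with the old one on $\ca_0$, and this identification extends to an isomorphism of linear functors on $\ca$. Hence $H'$ is the algebra $H$ with its coproduct conjugated by an element of $1+\rad(H\ot H)$. It follows that the augmentation ideal $\mathfrak m$ of $B'$ is nilpotent and that $\gr_{\mathfrak m}B'\simeq\nic(V)$.

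We show next that the coradical of $H'$ is $K$. View the category $vect_\ku$ of vector spaces as a module category over $\ca_0$, and over $\ca$ by means of $\rho$. Pullback along $\rho$ sends $\ca_0$-module functors to $\ca$-module functors. On endofunctors of $vect_\ku$ it is the inclusion $\Comod(K)\subseteq\Comod(H')$. The simple objects of $\End_\ca(\mo)\simeq\ca^{\rm rev}$ are the right actions of simple objects of $\ca_0$, so they are pullbacks.

Choose a non-zero $\ca_0$-module functor $I:\mo\to vect_\ku$, with adjoint $I'$. Then the identity functor is a summand of $II'$. So any $X\in\End_\ca(vect_\ku)$ is a summand of $I(I'XI)I'$. Composition is exact and the composition factors of $I'XI$ are pullbacks. Hence the composition factors of $X$ lie in $\Comod(K)$, as asserted.

Thus $B'$ is a connected coalgebra, and its space $P$ of primitive elements is non-zero. A primitive element in $\mathfrak m^n\setminus\mathfrak m^{n+1}$ gives a non-zero primitive element of degree $n$ in $\nic(V)$, so $n=1$. Hence $P$ embeds in $\mathfrak m/\mathfrak m^2=V$, and $P\simeq V$ because $V$ is simple. As $\mathfrak m$ is nilpotent, $P$ generates $B'$. So $B'$ is the quotient of the tensor algebra of $V$ by a Hopf ideal contained in degrees $\geq2$. The defining ideal of $\nic(V)$ contains every such ideal \cite[Section 2.1]{AS}. Since $\dim B'=\dim\nic(V)$, the claim follows.
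\end{proof}

Put $\bT_1=b^{-1}\bT b\subseteq\BV^0=P^+$. Since $\rho_0\circ\lambda(t)=\rho_0$, Claim \ref{c:rho} shows that $xu$ and $u$ have the same underlying left module category for all $x\in\bT_1$. Their right actions then differ by an autoequivalence of $\ca$, so $xu\in u\,\BV$. Hence $u^{-1}\bT_1u\subseteq P^+$.

By conjugacy of maximal tori there are $p,p'\in P^+$ with $\bT_1=p\bT p^{-1}$ and $u^{-1}\bT_1u=p'\bT p'^{-1}$. So $p^{-1}up'$ normalizes $\bT$. It lies in the connected solvable group $UP^+=U\bT U^+$, so it centralizes $\bT$ and therefore belongs to $\bT$. Thus $u\in P^+\cap U^-=1$, a contradiction.
\end{proof}

\subsection{The structure theorem}

Choose representatives $\varphi\in\tG(K)$ of the elements of the finite group $\bG(K)$, with $\id$ representing the identity. Consider the triples $(\Pi,\varphi,\sigma)$, where $\Pi$ is a base and $\sigma:\Pi_0\to\Pi$ is a bijection such that $\varphi(V_i)\simeq V^\Pi_{\sigma(\alpha_i)}$ for all $i$. For each triple fix such isomorphisms and let $\iota$ be their sum. Define $\Rc\subseteq\bG$ as the finite set of the classes of the functors
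\begin{equation}\label{R}
r_\Pi^{-1}\circ E(\varphi,\iota).
\end{equation}
When $V$ is simple, we regard the roots of $\bG$ as integers by means of $\lambda$.

\begin{thm}\label{main}
Let $K$ be a semisimple Hopf algebra and let $H=\nic(V)\#K$ be finite-dimensional. Put $\bG=\brp(\Rep(H))$.
\begin{itemize}
\item[1.] $\bG$ is reductive, with maximal torus $\bT$. Its roots are the following elements of $\Zz^\theta$, where $\Pi$ runs over all bases:
\begin{itemize}
\item[(a)] $\beta-\beta'$, for distinct $\beta,\beta'\in\Pi$ with $V^\Pi_\beta\simeq V^\Pi_{\beta'}$;
\item[(b)] $n\beta$, for $\beta\in\Pi$ and $n$ a root of $\bG(\nic(V^\Pi_\beta)\#K)$.
\end{itemize}
\item[2.] $\BV^0$ and $\EV^0$ are opposite parabolic subgroups of $\bG^0$. Their intersection is the quotient of $\Aut(V)$ by a finite subgroup.
\item[3.] The normalizer of $\bT$ is $\bN=\Rc\,\bT$, and
$$\bG=\bigcup_{r\in\Rc}\EV\cdot r\cdot\EV=\bigcup_{r\in\Rc}\BV\cdot\EV\cdot r .$$
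\end{itemize}
\end{thm}

\begin{proof}
(1) Let $\gamma\in\Zz^\theta$ be a weight of $T$ on $\Lie\bG$. Choose a cocharacter $\mu$ of $T$ that vanishes on $\gamma$, and that vanishes on no element of the finite set $\Delta\cup(\Delta-\Delta)$ outside $\mathbb Q\gamma$. Let $C$ be the centralizer of $\mu$ in $\bG$. Then $\Lie C$ contains the weight space of $\gamma$. By \eqref{dominant} there is a base $\Pi$ on which $\mu\geq0$. Replacing $H$ by $H^\Pi$ by means of $r_\Pi$, we may assume that $\Pi=\Pi_0$. By the choice of $\mu$, at most one $\alpha_i$ satisfies $\mu(\alpha_i)=0$.

If there is none, then $\mu$ is a positive grading of $V$. By Corollary \ref{centralizer} and (G3), $C^0$ is the quotient of $\Aut_{\gr}(V)$ by a finite subgroup. So $C$ is reductive and its roots are of type (a).

If $\mu(\alpha_i)=0$, write $H=\nic(W)\#H_i$ as in (R1). Then $\mu$ is a positive grading of $W$, in which the simple objects $W_j$ have distinct degrees. So $\Aut_{\gr}(W)$ is a torus, and $\bG(H_i)_W\supseteq\bG(H_i)^0$ by (G1). By Corollary \ref{centralizer}, $C^0$ is an extension of $\bG(H_i)^0$ by a group whose identity component is a torus. By Proposition \ref{rankone}, $C$ is reductive. The map $T\to\bG(H_i)$ is the composite of $\alpha_i$ with the grading cocharacter of $H_i$. So the roots of $C$ are the $n\alpha_i$ with $n$ a root of $\bG(H_i)$.

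If the unipotent radical $U$ of $\bG^0$ were non-trivial, we could take for $\gamma$ a weight of $\Lie U$. Then $U\cap C$ would be a normal unipotent subgroup of $C$ of positive dimension, which is impossible. So $\bG$ is reductive, and every root is of type (a) or (b).

Conversely, the elements (a) are roots of $\Aut(V^\Pi)$, which maps to $\bG$ with finite kernel. The elements (b) are roots by the second case above, applied to a cocharacter that vanishes on $\beta$ and takes distinct positive values on the rest of $\Pi$.

\medbreak
(2) This follows from (1), Lemma \ref{opposite}, \eqref{levi} and (G2).

\medbreak
(3) Clearly $\Rc\subseteq\bN$. Let $x\in\bN$. Choose a cocharacter $\mu$ of $T$, positive on $\Pi_0$, such that $x\mu x^{-1}$ lifts to a cocharacter $\mu'$ of $T$ that vanishes on no element of $\Delta$. A suitable multiple of a generic positive $\mu$ will do. By \eqref{dominant}, $\mu'$ is positive on some base $\Pi$. By Proposition \ref{key}, $r_\Pi\circ x\simeq E(\varphi,\iota')$, where we may take $\varphi$ to be one of the chosen representatives.

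This functor conjugates the image of $T$ in $\bG(H)$ to the image of $T$ in $\bG(H^\Pi)$. By (G2), $\iota'$ conjugates the standard torus of $\Aut(\varphi(V))$ to that of $\Aut(V^\Pi)$. So it maps each $\varphi(V_i)$ onto some $V^\Pi_\beta$. It therefore differs from one of the chosen maps $\iota$ by an element of $T$, and $x\in\Rc\,\bT$.

Let $B^\pm\subseteq P^\pm$ be opposite Borel subgroups containing $\bT$. Every component of $\bG$ contains an element that normalizes both $\bT$ and $B^-$. So the Bruhat decomposition of $\bG^0$ gives $\bG=B^-\bN B^-$. The translates of the big cell $B^+B^-$ by the Weyl group cover $\bG^0$, so also $\bG=B^+B^-\bN$. By (2), these are the two required equalities.
\end{proof}

\section{Pointed Hopf algebras with abelian group}

Let $H$ be a finite-dimensional pointed Hopf algebra whose group $\Gamma$ of group-like elements is abelian, and assume that $H\neq\ku\Gamma$. Then $\gr H\simeq\nic(V)\#\ku\Gamma$ by \cite{An}, and $H$ is a cocycle deformation of $\gr H$ by \cite{AG}. So $\Z(H)\simeq\Z(\gr H)$, and to compute the Brauer-Picard group we may assume that $H=\nic(V)\#\ku\Gamma$.

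The simple objects of $\Z(\ku\Gamma)$ are one-dimensional, and they are indexed by their \emph{weights} in $A=\Gamma\times\widehat\Gamma$. This group carries the quadratic form $Q(g,\chi)=\chi(g)$, and $\bG(\ku\Gamma)=O(A,Q)$ \cite{ENO}. Let $\partial:\Zz^\theta\to A$ be the homomorphism that sends $\alpha_i$ to the weight of $V_i$. Then $V^\Pi_\beta$ has weight $\partial\beta$. For $\beta\in\Delta$ let $N_\beta\geq2$ be the order of $Q(\partial\beta)$. Define
\begin{align*}
\Lambda&=\ker\partial,\\
\Phi&=\Lambda\cap\big(\{N_\beta\beta:\beta\in\Delta\}\cup\{\beta-\beta':\beta\neq\beta'\text{ lie in a common base}\}\big),\\
\Wc&=\{(w,a)\in GL(\Zz^\theta)\times O(A,Q):\ w(\Delta)=\Delta,\ \partial w=a\partial\}.
\end{align*}
We give $\mathbb Q^\theta$ the inner product whose inverse is $\sum_{\beta\in\Delta}\beta\ot\beta$. It is invariant under $\Wc$.

\subsection{The root datum and the group of components}

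\begin{thm}\label{abelian}
Let $H$ be as above and $\bG=\brp(\Rep(H))$.
\begin{itemize}
\item[1.] $\bG^0$ is the connected reductive group with character lattice $\Lambda$ and root system $\Phi$. The reflections of its root datum are the orthogonal ones.
\item[2.] $\bN/\bT\simeq\Wc$. For any positive system $\Phi^+\subseteq\Phi$,
$$\bG/\bG^0\simeq\Wc^+:=\{(w,a)\in\Wc:\ w(\Phi^+)=\Phi^+\}.$$
\item[3.] If $\Phi$ spans the lattice $\Lambda$, then $\bG^0$ is semisimple of adjoint type and $\bG\simeq\bG^0\rtimes\Wc^+$, where $(w,a)$ acts by the diagram automorphism $w$.
\end{itemize}
\end{thm}

\begin{proof}
Put $K=\ku\Gamma$. The group-like elements of $D$ form the character group of $A$, and such a character $\psi$ acts by conjugation on the component of degree $\gamma\in\Zz^\theta$ as the scalar $\psi(\partial\gamma)$. By (G2), the character lattice of $\bT$ is $\Lambda$. To show that the root system is $\Phi$, it is enough by Theorem \ref{main} to prove the following claim.

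\begin{claim}
Let $V=\ku x$ have weight $(g,\chi)$, and let $N$ be the order of $\chi(g)$. If $g^N=1$ and $\chi^N=1$, the roots of $\bG$ are $\pm N$. Otherwise there are none.
\end{claim}

\begin{proof}[Proof of the claim]
We have $\nic(V)=\ku[x]/(x^N)$, so $\Ext^2_H(\ku,\ku)$ is concentrated in degree $-N$. By Lemma \ref{opposite} and Proposition \ref{rankone}, the roots can only be $\pm N$. Roots lie in $\Lambda$, so their existence forces $g^N=1$ and $\chi^N=1$.

Assume that these conditions hold. We use the biGalois objects of \cite{S,Bi}. For $c\in\ku$ let $L_c=\big(\ku[x]/(x^N-c)\big)\#\ku\Gamma$, with both coactions given by
$$x\mapsto x\ot1+g\ot x,\qquad h\mapsto h\ot h\quad(h\in\Gamma).$$
The same formulas define an isomorphism $L_{c+c'}\to L_c\,\Box_H\,L_{c'}$. So the classes of the categories ${}_{L_c}\mo$ form a divisible subgroup of $\bG$, which must lie in $\bG^0$. The algebra $L_1$ is semisimple, whereas the underlying category of an element of $\bT$ is $\Rep(H)$, which is not. Hence $\bG^0\neq\bT$.
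\end{proof}

We now compute $\bN/\bT$. Say that $(f,J)\in\tG(H)$ has \emph{type} $(w,a)$, where $w\in GL(\Zz^\theta)$ and $a$ is a permutation of $A$, if the following hold: $J$ has degree $0\in\Zz^\theta$; $f$ maps the component of degree $w\gamma$ onto that of degree $\gamma$, for all $\gamma$; and $f(D_K)=D_K$, with restriction along $f$ permuting the simple $D_K$-modules by $a$. Types multiply under composition. The functor \eqref{R} has type $(w,a)$, where $w$ extends $\sigma$ and $a$ is the isometry defined by $\varphi$. Elements of $T$ have trivial type.

Suppose that a pair of type $(w,a)$ has its class in $\bT$. It acts on the characters of $\bT$ through $w$, and $\Lambda$ has finite index in $\Zz^\theta$, so $w=1$. By (G1) it fixes every simple $D$-module. For $y\in A$, the simple quotient of $M(y)$ is graded, and its top component is one-dimensional of weight $y$. The grading of a simple module is unique up to shift, so $a(y)=y$.

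Since $\bN=\Rc\,\bT$, the type therefore defines a homomorphism on $\bN/\bT$. Its image lies in $\Wc$: we have $\partial w=a\partial$ by construction, and $w$ maps bases to bases because the integers $m_{ij}$ are invariant under braided equivalences. If \eqref{R} has trivial type, then $\Pi=\Pi_0$, $\varphi=\id$ and $\sigma=\id$, so it lies in $\bT$. Thus the homomorphism is injective.

Let $(w,a)\in\Wc$. The linear form $\mu=\lambda\circ w^{-1}$ vanishes nowhere on $\Delta$, so it is positive on some base $\Pi$. Both $\Pi$ and $w(\Pi_0)$ are bases of $\Zz^\theta$ that generate the monoid spanned by $\{\beta\in\Delta:\mu(\beta)>0\}$. Hence $\Pi=w(\Pi_0)$. If $\varphi$ represents $a$, then $\varphi(V_i)$ has weight $a\partial\alpha_i=\partial w\alpha_i$. So $(\Pi,\varphi,w|_{\Pi_0})$ defines an element of $\Rc$ of type $(w,a)$. This proves that $\bN/\bT\simeq\Wc$.

In particular the Weyl group of $\bG^0$ preserves the inner product, which completes (1). The Weyl group acts simply transitively on positive systems, and $\bN$ meets every component of $\bG$. This gives (2). In case (3) the center of $\bG^0$ is trivial, so the stabilizer of a pinning is a complement to $\bG^0$.
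\end{proof}

\subsection{Taft algebras}

\begin{cor}\label{taft}
Let $q$ have order $n\geq2$ and let $T_q=\ku\langle g,x\mid g^n=1,\ x^n=0,\ gx=qxg\rangle$ be the Taft algebra. Then
$$\brp(\Rep(T_q))\simeq PGL_2(\ku)\times(\Zz/2)^{\omega(n)} .$$
The subgroup $\ku^\times\ltimes\ku^+$ of \cite{FMM} is a Borel subgroup of the first factor.
\end{cor}

\begin{proof}
Here $A=(\Zz/n)^2$, $Q(r,s)=q^{rs}$ and $\partial\alpha_1=(1,1)$. So $\Lambda=n\Zz\alpha_1$ and $\Phi=\{\pm n\alpha_1\}$. Hence $\bG\simeq PGL_2(\ku)\times\Wc^+$, where $\Wc^+$ is the stabilizer of $(1,1)$ in $O(A,Q)$.

If $a\in\Wc^+$ and $a(1,0)=(r,s)$, then $a(0,1)=(1-r,1-s)$. These vectors are isotropic if and only if $s=1-r$ and $r^2=r$. So on each primary component of $A$, the map $a$ is the identity or the interchange of the two coordinates, and all such maps lie in $\Wc^+$.

The last statement follows from Theorem \ref{main} (2), since $\EV\simeq\ku^\times\ltimes\ku^+$ is a divisible group, hence connected.
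\end{proof}

\subsection{Small quantum groups}

Let $\g$ be a simple Lie algebra with Cartan matrix $(a_{ij})$ and symmetrizers $d_i\in\{1,m\}$, where $m\in\{1,2,3\}$ is the ratio of the squared lengths of long and short roots. Let $\zeta$ be a root of unity such that the order $N_i$ of $\zeta^{d_i}$ satisfies $N_i>1$ and $N_i>-a_{ij}$ for all $i,j$. Let $\Gamma=\bigoplus_i\langle g_i\rangle$ with $g_i$ of order $N_i$, and choose characters $\chi_i$ of $\Gamma$ such that
$$\chi_i^{N_i}=1,\qquad\chi_i(g_i)=\zeta^{d_i},\qquad\chi_j(g_i)\chi_i(g_j)=\zeta^{d_ia_{ij}}.$$
For instance, put $\chi_j(g_i)=\zeta^{d_ia_{ij}}$ for $i<j$ and $\chi_j(g_i)=1$ for $i>j$. Let $V_i$ have weight $(g_i,\chi_i)$. Then $\nic(V)$ is finite-dimensional, $\Delta$ is the root system of $\g$, and the bases are its sets of simple roots \cite{He}.

\begin{cor}\label{borel}
For $H=\nic(V)\#\ku\Gamma$ as above, $\brp(\Rep(H))\simeq\bG^0\rtimes\Wc^+$. The group $\bG^0$ is the adjoint group of $\g$ if the order of $\zeta$ is prime to $m$, and the adjoint group of the Langlands dual of $\g$ otherwise. The group $\Wc^+$ consists of the pairs $(w,a)$, where $w$ is an automorphism of the Dynkin diagram and $a\in O(A,Q)$ satisfies $\partial w=a\partial$.
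\end{cor}

\begin{proof}
We have $\Lambda=\bigoplus_iN_i\Zz\alpha_i$. This lattice is stable under the Weyl group of $\g$, because $\zeta^{d_ia_{ij}N_j}=\zeta^{d_ja_{ji}N_j}=1$ shows that $N_i$ divides $a_{ij}N_j$. The function $Q\circ\partial$ is also invariant under the Weyl group. No $\alpha_i-\alpha_j$ with $i\neq j$ lies in $\Lambda$. So $\Phi=\{N_\beta\beta:\beta\in\Delta\}$, and it spans $\Lambda$. It is a multiple of $\Delta$ in the first case and of the dual root system in the second. Now apply Theorem \ref{abelian}.
\end{proof}

The Langlands dual group was predicted in \cite{DEN} for a related version of the small quantum group. The next corollary was proved there for large $\ell$, and for $\mathfrak{sl}_N$, $\mathfrak{sp}_N$, $\mathfrak{so}_N$ with $\ell>N$.

\begin{cor}
Let $q$ have odd order $\ell>1$, prime to $\det(a_{ij})$, and prime to $3$ in type $G_2$. Then $\Aut^{\rm br}(\Rep\mathfrak u_q(\g))\simeq\Aut(\g)$.
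\end{cor}

\begin{proof}
Take $\zeta=q^2$ and $\chi_j(g_i)=q^{d_ia_{ij}}$ in Corollary \ref{borel}, so that $H=\mathfrak u_q(\mathfrak b)$. The form $Q$ is non-degenerate on $A_1=\partial(\Zz^\theta)\simeq(\Zz/\ell)^\theta$. So $A=A_1\oplus A_2$ with $A_2=A_1^\perp$.

The one-dimensional $D$-modules are those with weight in $A_2$. Their direct sums form a pointed non-degenerate subcategory $\mathcal P$, and it is well known that $\Z(H)\simeq\Rep\mathfrak u_q(\g)\boxtimes\mathcal P$. Every braided autoequivalence preserves $\mathcal P$ and its centralizer $\Rep\mathfrak u_q(\g)$. So $\Aut^{\rm br}(\Rep\mathfrak u_q(\g))$ is the kernel of the restriction map $\bG\to\Aut^{\rm br}(\mathcal P)=O(A_2,Q)$.

This map is trivial on $\bG^0$, and it sends an element of type $(w,a)$ to $a|_{A_2}$. For each diagram automorphism $w$ there is exactly one $(w,a)\in\Wc^+$ with $a|_{A_2}=\id$. So the kernel is the semidirect product of the adjoint group of $\g$ with the group of diagram automorphisms, which is $\Aut(\g)$.
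\end{proof}

\subsection{Repeated weights}

When some $V_i$ are isomorphic, the roots $\beta-\beta'$ enlarge the root system. We give three examples. In each of them $\Phi$ spans $\Lambda$ and has no diagram automorphisms, so $\bG\simeq\bG^0\times\Wc^+$, where $\Wc^+$ is the pointwise stabilizer of $\partial(\Zz^\theta)$ in $O(A,Q)$.

\begin{itemize}
\item Let $\Gamma=\Zz/2$ and let $V$ be the sum of $n$ copies of the object that defines $T_{-1}$. Then $\Delta=\{\pm\alpha_i\}$ and $\Phi=\{\pm2\alpha_i,\ \pm\alpha_i\pm\alpha_j\}$. We recover the formula $\brp(\Rep(E(n)))\simeq PSp_{2n}(\ku)\times\Zz/2$ of \cite{BN}.

\item Let $\Gamma=\Zz/3$ and let $V$ be the sum of two copies of the object that defines $T_q$, with $q$ of order $3$. Then $\Delta$ has type $A_2$ and $\dim H=81$. The set $\Phi$ is the union of $3\Delta$ and the Weyl group orbit of $\alpha_1-\alpha_2$. Hence $\brp(\Rep(H))\simeq G_2\times\Zz/2$.

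\item Let $\Gamma=(\Zz/2)^2$ have basis $g,h$, and choose characters with $\chi(g)=\chi'(h)=\chi(h)\chi'(g)=-1$. Let $V$ have three summands of weight $(g,\chi)$ and one of weight $(h,\chi')$. Then $\Delta$ has type $D_4$. The set $\Phi$ is the union of $2\Delta$ and the Weyl group orbits of the differences of the three outer simple roots, so it has type $F_4$. The form $Q$ equals $-1$ on all non-zero elements of the orthogonal complement of $\partial(\Zz^4)$. Hence $\brp(\Rep(H))\simeq F_4\times\mathbb S_3$.
\end{itemize}

These enlargements of $\Delta$ are the same as those that occur in the Frobenius homomorphisms of \cite{Le} at roots of unity of small order.

\end{document}
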